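\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\rees}{\mathbf{R}}
\newcommand{\graded}{\mathbf{G}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\rn}{\operatorname{r}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Equations of Rees algebras without depth assumptions]
{The equations of Rees algebras of ideals of deviation one without
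depth assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I=(J,y)$ be an ideal of a local ring $R$, where $J$ is a
reduction generated by a regular sequence of length $s$. Mui\~nos and
Planas-Vilanova described the equations of the Rees algebra of $I$
when $\grade\graded(I)_+\geq s-1$, the relation type being then
$\rn_J(I)+1$. We show that their description holds only in this case,
and that in general the relation type is unbounded, even if $R$ is
regular of dimension two and $\rn_J(I)=2$. When $R$ contains a field,
we describe the equations with no assumption on $\graded(I)$. If
moreover $I$ is $\fm$-primary, we bound their degrees, obtaining the
sharp bound $e_1-e_0+\lambda(R/I)+2$ when $\depth\graded(I)\geq s-2$.
The method also proves Rossi's bound on the reduction number in every
dimension, for all $\fm$-primary ideals of Cohen-Macaulay local rings
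containing $\mathbb{Q}$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $I$ be an ideal of a Noetherian local ring $(R,\fm)$, minimally
generated by $x_1,\ldots,x_s,y$, where $s\geq 1$ and $x_1,\ldots,x_s$
is an $R$-sequence, and put $J=(x_1,\ldots,x_s)$. We are interested in
the equations of the Rees algebra $\rees(I)=R[It]$ when nothing is
assumed about the associated graded ring $\graded(I)$.

These equations form the kernel $Q$ of the map
$V=R[X_1,\ldots,X_s,Y]\to\rees(I)$ given by $X_i\mapsto x_it$ and
$Y\mapsto yt$. Write $Q\langle n\rangle$ for the ideal generated by
$Q_1,\ldots,Q_n$. The equations of degree $n$ in a minimal generating
set of $Q$ correspond to minimal generators of
$E_n=(Q/Q\langle n-1\rangle)_n$, and the relation type $\rt(I)$ is the
largest $n$ with $E_n\neq 0$. If $J$ is a reduction of $I$, then
$\rn_J(I)$ is the least $r$ with $I^{r+1}=JI^r$. Set
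$L_n=(JI^{n-1}:y^n)$. For $n\geq 2$, evaluation at $(0,\ldots,0,1)$
induces a map
\[
\sigma_n:E_n\longrightarrow L_n/L_{n-1}.
\]
Let $x_i^*$ be the class of $x_i$ in $I/I^2$. F.~Mui\~nos and
F.~Planas-Vilanova proved in \cite[Theorem~4.1]{mp} that, if
$x_1^*,\ldots,x_{s-1}^*$ is a $\graded(I)$-sequence, then every
$\sigma_n$ is bijective. When $J$ is a reduction, they deduced that
$\rt(I)=\rn_J(I)+1$, with a single equation of top degree.

We measure the distance from their hypothesis by
\[
\delta=s-\grade\bigl((x_1^*,\ldots,x_s^*),\graded(I)\bigr),
\]
so that $\delta\leq 1$ in their theorem. If $I$ is $\fm$-primary and
$J$ is a reduction, then $\delta=s-\depth\graded(I)$. In that case we
also set
\[
\rho=e_1-e_0+\lambda(R/I),
\]
where $e_0,e_1$ are the first Hilbert coefficients of $I$ and
$\lambda$ denotes length. Finally, let
$S=\bigoplus_{n\geq 2}I^n/J^{n-1}I$ be the Sally module of
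W.V.~Vasconcelos \cite{v1}, graded as displayed, and abbreviate
$X_1,\ldots,X_s$ to $X$. We prove the following.

\begin{maintheorem}
Let $(R,\fm)$ be a Noetherian local ring and let $I$ be minimally
generated by an $R$-sequence $x_1,\ldots,x_s$ and an element $y$. Put
$J=(x_1,\ldots,x_s)$.
\begin{itemize}
\item[$(a)$] Every $\sigma_n$ is surjective and $\sigma_2$ is
bijective. All the $\sigma_n$ are bijective if and only if
$\delta\leq 1$.
\item[$(b)$] If $R$ contains a field $k$, then the $k[X]$-module $S$
can be made into a graded $k[X,Y]$-module, generated by
$S_2\cong R/L_2$, so that there are $k$-linear isomorphisms
\[
E_n\cong\Tor_1^{k[X,Y]}(S,k)_n\qquad\text{for all } n\geq 3.
\]
\item[$(c)$] If $R$ contains a field, $I$ is $\fm$-primary and $J$ is
a reduction of $I$, then $\rn_J(I)\leq\rho+1$ and
\[
\rn_J(I)+1\leq\rt(I)\leq
\begin{cases}
\rho+2&\text{if }\delta\leq 2,\\
\rho+1+(2\rho^2)^{2^\delta}&\text{if }\delta\geq 3.
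\end{cases}
\]
\end{itemize}
\end{maintheorem}

Thus, whatever the depth of $\graded(I)$, the equations of degree at
least three come from the relations of one module over $k[X,Y]$.
Remark~\ref{recipe} explains how to write them down.

The equality $\rt(I)=\rn_J(I)+1$ fails as soon as $\delta=2$. For
every $q\geq 3$, the ideal
\[
I=\bigl(a^{3q-1},\;b^{3q-1},\;a^qb^q(a^q-b^q)\bigr)
\subset k[a,b]_{(a,b)}
\]
has $\rn_J(I)=2$ and $\rt(I)=q$ (Example~\ref{regular}). In
two-dimensional Cohen-Macaulay rings, one can even prescribe both
$r=\rn_J(I)\geq 2$ and the list of degrees, beyond $r+1$, of the
minimal equations (Example~\ref{any}). So the reduction number has to
be replaced by another invariant, as is done in $(c)$. The bound
$\rho+2$ is attained for all $s$ and $\rho$ (Example~\ref{sharp}), it
fails for $\delta=3$ (Example~\ref{three}), and a doubly exponential
dependence on $\delta$ is unavoidable (Example~\ref{koh}).

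The theorem in \cite{mp} extended results of W.V.~Vasconcelos,
S.~Huckaba, and W.~Heinzer and M.-K.~Kim, for which we refer to that
paper. In \cite[Remark~4.2]{mp} and \cite[Theorem~A]{muinos}, its
hypothesis is replaced by colon conditions which force a Koszul
homology module to vanish (see also \cite{ap}). By $(a)$, for an
$R$-sequence these conditions still imply $\delta\leq 1$. Among later
work, K.-N.~Lin and Y.-H.~Shen \cite{ls} proved that the Rees algebra
of an $\fm$-primary monomial almost complete intersection is almost
Cohen-Macaulay, and J.J.~Ramirez \cite{ramirez} gave an algorithm for
its minimal equations. For arbitrary depth, the relation type can be
bounded through the regularity of $\graded(I)$, in terms of the
multiplicity or of higher Hilbert coefficients (see, e.g., \cite{rtv}
and \cite{mpr}).

The number $\rho$ is the multiplicity of $S$, when $S\neq 0$.
M.E.~Rossi proved in \cite[Corollary~1.5]{rossi} that
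$\rn_J(I)\leq\rho+1$ for all $\fm$-primary ideals of Cohen-Macaulay
local rings of dimension at most two. In higher dimension this
inequality was, to our knowledge, available only in special cases (see
\cite{gghv} and \cite{ms}). Our proof of it is not restricted to
deviation one. It covers all $\fm$-primary ideals, in any dimension,
when $R$ contains $\mathbb{Q}$ (Theorem~\ref{rossi}).

Section~\ref{koszul} collects what we need on Koszul homology. In
Section~\ref{action} we construct the action of $Y$ on $S$, which is
the main new ingredient. Section~\ref{main-result} contains the proofs
of the theorems, and Section~\ref{examples} the examples. Standard
facts are taken from \cite{bh} and \cite{eisenbud}.

\section{The Sally module and the Koszul homology}\label{koszul}

In this section and the next one, $J$ is generated by an $R$-sequence
$x_1,\ldots,x_s$ and, unless otherwise stated, $I$ is any proper ideal
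containing $J$. Let $X_i$ act on $R[t]$ as multiplication by $x_it$.
Consider the graded $R[X]$-modules
\[
D=R\oplus\bigoplus_{n\geq 1}J^{n-1}It^n\;\subseteq\;\rees(I)
\;\subseteq\;R[t]
\]
and their quotients
\[
S=\rees(I)/D,\qquad W=R[t]/D,\qquad C=R[t]/\rees(I)=W/S.
\]
Note that $W_n=0$ for $n\leq 0$ and $S_n=0$ for $n\leq 1$. We write
$K(X;-)$ for the graded Koszul complex and $H_i(X;-)$ for its
homology.

\begin{lemma}\label{acyclic}
One has $H_i(X;W)=0$ for all $i\geq 1$. For $n\geq 2$, one has
$H_0(X;D)_n=H_1(X;D)_n=0$ and
\[
H_0(X;S)_n=I^n/JI^{n-1},\qquad H_1(X;\rees(I))_n\cong H_1(X;S)_n.
\]
Moreover, $H_1(X;S)_n=0$ for $n\leq 2$.
\end{lemma}

\begin{proof}
For $c\geq 1$, let $W^c=\bigoplus_{n\geq 1}J^{n-c}/J^{n-1}I$, where
$J^m=R$ if $m\leq 0$. Since $\graded(J)=(R/J)[X]$, we have
\begin{equation}\label{filtration}
W^1\cong(R/I)[X](-1),\qquad W^{c+1}/W^c\cong(R/J)[X](-c-1).
\end{equation}
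By induction, $H_i(X;W^c)=0$ for $i\geq 1$. As $W^c$ and $W$ agree in
degrees at most $c$, the same holds for $W$.

Hence $H_1(X;D)_n$ embeds in $H_1(X;R[t])_n$, which for $n\geq 2$ is
$H_1(x_1,\ldots,x_s;R)=0$. The assertions on $H_0$ follow from the
definitions. The isomorphism now comes from the long exact sequence of
$0\to D\to\rees(I)\to S\to 0$. Finally, $K_1(X;S)_n=S_{n-1}^s=0$ for
$n\leq 2$.
\end{proof}

For $\fm$-primary ideals the next lemma is known, from the works of
S.~Huckaba and T.~Marley \cite{hm} and M.~Vaz~Pinto \cite{vp}; see
also \cite{put} for this use of the module $C$. We give a proof in our
generality.

\begin{lemma}\label{depth}
Let $Z$ be a sequence of linear forms of $R[X]$ and let $j\geq 0$.
Then $H_i(Z;\graded(I))=0$ for all $i>j$ if and only if $H_i(Z;C)=0$
for all $i>j$. Moreover, $\delta\leq 1$ if and only if $H_1(X;S)=0$.
\end{lemma}

\begin{proof}
The maps $R/I^{n+1}\to R/I^n$ give an exact sequence
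$0\to\graded(I)\to C(1)\to C\to 0$, and so exact sequences
\[
H_{i+1}(Z;C)_n\to H_i(Z;\graded(I))_n\to H_i(Z;C)_{n+1}\to H_i(Z;C)_n.
\]
One implication is immediate. The other follows by induction on $n$,
because $C_n=0$ for $n\leq 0$.

By grade sensitivity, $\delta$ is the largest $i$ with
$H_i(X;\graded(I))\neq 0$. By Lemma~\ref{acyclic},
$H_{i+1}(X;C)\cong H_i(X;S)$ for $i\geq 1$. Thus $\delta\leq 1$ if and
only if $H_i(X;S)=0$ for all $i\geq 1$. This is equivalent to
$H_1(X;S)=0$ by the rigidity of the Koszul complex, whose usual proof
applies here: the graded Nakayama lemma holds for all modules which
vanish in low degrees, finitely generated or not.
\end{proof}

Suppose now that $I=(J,y)$, and let $Y$ act on $\rees(I)$ as $yt$.
Then
\[
E_n=\Tor_1^V(\rees(I),R)_n=H_1(X,Y;\rees(I))_n,
\]
the class of an equation $\sum X_iF_i+YG$ corresponding to the cycle
formed by the images of $F_1,\ldots,F_s,G$ in $\rees(I)$. Since
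$I^n/JI^{n-1}\cong R/L_n$, the long exact sequence for the adjunction
of $Y$ yields, for $n\geq 2$, the exact sequence of
\cite[Lemma~3.1]{mp}:
\begin{equation}\label{ses}
0\to\frac{H_1(X;\rees(I))_n}{Y\,H_1(X;\rees(I))_{n-1}}
\longrightarrow E_n\stackrel{\sigma_n}{\longrightarrow}
\frac{L_n}{L_{n-1}}\to 0.
\end{equation}

\section{The equations of Rees algebras via the Sally module}
\label{action}

Assume that $R$ contains a field $k$ and put $P=k[X]$. Multiplication
by $yt$ does not in general preserve $D$, so it does not act on $S$.
We get around this as follows.

By Lemma~\ref{acyclic}, $\Tor_1^P(W,k)=0$. Since $W$ vanishes in low
degrees, the graded Nakayama lemma shows that any homogeneous lifting
of a homogeneous $k$-basis of $W/XW$ is a $P$-basis of $W$. So $W$ is
a \emph{free} $P$-module. We may therefore fix a graded $P$-linear
section $\iota:W\to R[t]$ of the projection $\pi:R[t]\to W$. Since
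$\pi^{-1}(S)=\rees(I)$, we have $\rees(I)=D\oplus\iota(S)$ as
$P$-modules. For any $y\in I$, define
\[
\theta_y:S\to S,\qquad\theta_y(v)=\pi\bigl(yt\cdot\iota(v)\bigr).
\]
This is a $P$-linear map of degree one.

\begin{lemma}\label{induced}
On $S/XS=\bigoplus_{n\geq 2}I^n/JI^{n-1}$, the map $\theta_y$ induces
multiplication by $y$.
\end{lemma}

\begin{proof}
Let $w\in I^n$, with $n\geq 2$. Then $\iota\pi(wt^n)=(w+d)t^n$ for
some $d\in J^{n-1}I$, and $yd\in J^{n-1}I^2\subseteq JI^n$.
\end{proof}

\begin{lemma}\label{tor}
Suppose that $I=(J,y)$, and let $Y$ act on $S$ as $\theta_y$. Then $S$
is generated over $P[Y]$ by $S_2\cong R/L_2$, and
$E_n\cong\Tor_1^{P[Y]}(S,k)_n$ for all $n\geq 3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{induced}, $S/(X,Y)S=S_2$, which gives the first claim.

The complexes $K(X,Y;\rees(I))$ and $K(X,Y;S)$ are the mapping cones
of $yt$ on $K(X;\rees(I))$ and of $\theta_y$ on $K(X;S)$. Let $\Gamma$
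be the mapping cone of
\[
yt\cdot\iota:K(X;S)(-1)\longrightarrow K(X;\rees(I)).
\]
Applying $\iota$ to the source gives an injective map of complexes
$\Gamma\to K(X,Y;\rees(I))$. Its cokernel is $K(X;D)(-1)$, shifted by
one homological degree. Applying $\pi$ to the target gives a
surjective map of complexes $\Gamma\to K(X,Y;S)$, with kernel
$K(X;D)$. We obtain exact sequences
\begin{gather*}
H_1(X;D)_{n-1}\to H_1(\Gamma)_n\to E_n\to H_0(X;D)_{n-1},\\
H_1(X;D)_n\to H_1(\Gamma)_n\to\Tor_1^{P[Y]}(S,k)_n\to H_0(X;D)_n.
\end{gather*}
For $n\geq 3$, the four outer terms vanish by Lemma~\ref{acyclic}.
\end{proof}

\begin{remark}\label{recipe}
The isomorphism is explicit. Represent an element of
$\Tor_1^{P[Y]}(S,k)_n$ by $v_1,\ldots,v_s,v\in S_{n-1}$ with
$\sum X_iv_i+\theta_y(v)=0$. Then $\sum X_i\iota(v_i)+yt\,\iota(v)$
lies in $D_n$, so it equals $\sum X_id_i$ for some $d_i\in D_{n-1}$.
Lift $\iota(v_i)-d_i$ and $\iota(v)$ to forms $F_i$ and $G$ in
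$V_{n-1}$. The corresponding equation is $\sum X_iF_i+YG$.
\end{remark}

We close the section with two lemmas on graded modules. The first is
the Cayley-Hamilton argument that W.V.~Vasconcelos applied to graded
algebras in \cite{v2}.

\begin{lemma}\label{ch}
Let $N$ be a finitely generated torsion-free graded $P$-module of rank
$\rho$, and let $\theta$ be an endomorphism of $N$ of degree one. Then
$\theta^\rho(N)\subseteq XN$.
\end{lemma}

\begin{proof}
Let $T^\rho+c_1T^{\rho-1}+\cdots+c_\rho$ be the characteristic
polynomial of $\theta$ on $N\otimes_Pk(X)$. Since $\theta$ is integral
over $P$, so are its eigenvalues, and hence $c_i\in P$ by normality.
Computing in a basis of homogeneous elements of $N$ shows that $c_i$
is homogeneous of degree $i$. As $N$ is torsion-free,
$\theta^\rho=-\sum c_i\theta^{\rho-i}$ on $N$.
\end{proof}

The second lemma reads a degree bound off a determinantal complex
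which need not be exact, a technique familiar from the work of
L.~Gruson, R.~Lazarsfeld and C.~Peskine \cite{glp}.

\begin{lemma}\label{br}
Let $P=k[X_1,X_2]$ and let $N$ be a graded $P[Y]$-module generated in
degree two. Suppose that, as a graded $P$-module, $N$ is finitely
generated of rank $\rho$ and embeds in a free module generated in
positive degrees. Then $\Tor_1^{P[Y]}(N,k)_n=0$ for $n>\rho+2$.
\end{lemma}

\begin{proof}
We may assume $\rho\geq 1$. Let $U$ be the double dual of $N$ over
$P$. It is a graded $P[Y]$-module containing $N$. Since $P$ has two
variables, $U/N$ has finite length and
$U\cong\bigoplus_{i=1}^\rho P(-d_i)$ as a $P$-module. The embedding of
$N$ factors through a free module of finite rank, so it extends to an
embedding of $U$. Thus $d_i\geq 1$. By Lemma~\ref{ch}, $N$ is
generated over $P$ in degrees at most $\rho+1$. As $N$ and $U$ have
the same rank, $d_i\leq\rho+1$.

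Put $F_0=\bigoplus_{i=1}^\rho P[Y](-d_i)$. If $A$ is the matrix of $Y$
on $U$, then
\begin{equation}\label{resU}
0\to F_0(-1)\xrightarrow{\,Y-A\,}F_0\to U\to 0
\end{equation}
is exact. So $U/N$ has a presentation $F_1\to F_0$, with
$F_1=F_0(-1)\oplus P[Y](-2)^h$ for some $h\geq 2$. Let $F_\bullet$ be
the Buchsbaum-Rim complex of this map \cite[A2.6]{eisenbud}. It has
$H_0(F_\bullet)=U/N$, it is exact at every prime at which $F_1\to F_0$
is onto, and
\[
F_3=\textstyle\bigwedge^{\rho+2}F_1\otimes F_0^*\otimes
\bigwedge^\rho F_0^*.
\]
Since all $d_i\geq 1$, the generators of $F_3$ have degree at most
\[
\Bigl(\sum(d_i+1)+4\Bigr)-1-\sum d_i=\rho+3.
\]
Let $\mathcal{M}=(X_1,X_2,Y)$. The homology of $F_\bullet$ has finite
length, and $H^j_{\mathcal{M}}(F_i)=0$ for $j\neq 3$. Hence both
spectral sequences for the local cohomology of $F_\bullet$ degenerate,
and $U/N\cong H_3(H^3_{\mathcal{M}}(F_\bullet))$. This is a
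subquotient of $H^3_{\mathcal{M}}(F_3)$, so $(U/N)_n=0$ for $n>\rho$.

Finally, consider the exact sequence
\[
\Tor_2^{P[Y]}(U/N,k)_n\to\Tor_1^{P[Y]}(N,k)_n\to\Tor_1^{P[Y]}(U,k)_n.
\]
Let $n>\rho+2$. The first term is a subquotient of $(U/N)_{n-2}^3=0$.
The last one vanishes by \eqref{resU}, since $d_i+1\leq\rho+2$.
\end{proof}

\section{Main result}\label{main-result}

We begin with the bound on the reduction number, for which the number
of generators of $I$ is arbitrary.

\begin{theorem}\label{rossi}
Let $(R,\fm)$ be a Cohen-Macaulay local ring of dimension $s\geq 1$
containing a field. Let $I$ be an $\fm$-primary ideal, let $J$ be a
reduction of $I$ generated by $s$ elements, and put
$\rho=e_1-e_0+\lambda(R/I)$. Then
\[
y^\rho I^2\subseteq JI^{\rho+1}\qquad\text{for all } y\in I.
\]
Consequently, $\rn_J(I)\leq\rho+1$ if $I/J$ is cyclic, and also if the
characteristic is zero or greater than $\rho$.
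\end{theorem}

\begin{proof}
Replace $R$ by the completion of $R[z]_{\fm R[z]}$. This faithfully
flat extension preserves lengths and reflects inclusions of ideals. So
we may assume that $R$ has an infinite coefficient field $k$. Since
$J$ is a reduction, $S/XS$ has finite length, and $S$ is finitely
generated over $P=k[X]$. It is torsion-free, being a submodule of $W$.
As $\lambda(R/J)=e_0$,
\[
\dim_kS_{n+1}=e_0\binom{n+s-1}{s}+\lambda(R/I)\binom{n+s-1}{s-1}
-\lambda(R/I^{n+1}).
\]
For large $n$, $\lambda(R/I^{n+1})$ equals
$e_0\binom{n+s}{s}-e_1\binom{n+s-1}{s-1}$ up to terms of degree less
than $s-1$. It follows that $\rank_PS=\rho$. By Lemma~\ref{ch},
$\theta_y^\rho(S_2)\subseteq XS$. By Lemma~\ref{induced}, this says
that $y^\rho I^2\subseteq JI^{\rho+1}$.

If $I=(J,y)$, then $I^{\rho+2}=JI^{\rho+1}+y^\rho I^2=JI^{\rho+1}$. If
$\rho!$ is a unit, then, by polarization, $I^\rho$ is generated by the
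elements $y^\rho$ with $y\in I$, and the same conclusion holds.
\end{proof}

\begin{theorem}\label{main}
Let $(R,\fm)$ be a Noetherian local ring and let $I$ be minimally
generated by an $R$-sequence $x_1,\ldots,x_s$ and an element $y$. Put
$J=(x_1,\ldots,x_s)$.
\begin{itemize}
\item[$(a)$] Every $\sigma_n$ is surjective and $\sigma_2$ is
bijective. All the $\sigma_n$ are bijective if and only if
$\delta\leq 1$.
\item[$(b)$] If $R$ contains a field $k$, then the $k[X]$-module $S$
can be made into a graded $k[X,Y]$-module, generated by
$S_2\cong R/L_2$, so that there are $k$-linear isomorphisms
\[
E_n\cong\Tor_1^{k[X,Y]}(S,k)_n\qquad\text{for all } n\geq 3.
\]
\item[$(c)$] If $R$ contains a field, $I$ is $\fm$-primary and $J$ is
a reduction of $I$, then $\rn_J(I)\leq\rho+1$ and
\[
\rn_J(I)+1\leq\rt(I)\leq
\begin{cases}
\rho+2&\text{if }\delta\leq 2,\\
\rho+1+(2\rho^2)^{2^\delta}&\text{if }\delta\geq 3.
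\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{acyclic}, $H_1(X;\rees(I))_2=0$. So \eqref{ses} gives
the first sentence of $(a)$. It also shows, by induction on $n$, that
all the $\sigma_n$ are injective if and only if $H_1(X;\rees(I))_n=0$
for all $n\geq 2$. By Lemma~\ref{acyclic} this means that
$H_1(X;S)=0$, and by Lemma~\ref{depth} that $\delta\leq 1$. This
proves $(a)$. Part $(b)$ is Lemma~\ref{tor}.

In $(c)$, the ring $R$ is Cohen-Macaulay of dimension $s$. Put
$r=\rn_J(I)\geq 1$. Theorem~\ref{rossi} gives $r\leq\rho+1$. We have
$L_r\neq R$ and $L_n=R$ for $n>r$. By $(a)$, $\rt(I)\geq r+1$, with
equality if $\delta\leq 1$. It remains to prove the upper bounds for
$\delta\geq 2$.

The extension used for Theorem~\ref{rossi} does not change $\rt(I)$ or
$\delta$, so we assume again that $R$ has an infinite coefficient
field $k$. Since $\delta\geq 2$, we have $S\neq 0$ and $\rho\geq 1$.
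By prime avoidance, there is a $\graded(I)$-sequence $Z$ consisting of
$s-\delta$ linear forms of $P$. By Lemma~\ref{depth}, $H_i(Z;C)=0$ for
$i\geq 1$. The same is true of the free module $W$. Hence $Z$ is an
$S$-sequence and $N=S/ZS$ embeds in $W/ZW$.

The ring $\bar P=P/(Z)$ is a polynomial ring in $\delta$ variables,
and $W/ZW$ is a free $\bar P$-module generated in positive degrees.
Since $Z$ is an $S$-sequence, $\rank_{\bar P}N=\rho$ and
\[
\Tor_1^{P[Y]}(S,k)\cong\Tor_1^{\bar P[Y]}(N,k),\qquad
H_1(X;S)\cong\Tor_1^{\bar P}(N,k).
\]
If $\delta=2$, then $(b)$ and Lemma~\ref{br} give $E_n=0$ for
$n>\rho+2$.

Let $\delta\geq 3$. We use G.~Hermann's bound
\cite[Section~3]{asch}: over a polynomial ring in $\delta$ variables
over a field, the kernel of a matrix with $m$ rows and entries of
degree at most $d$ is generated by vectors with entries of degree at
most $(2md)^{2^\delta}$. The projection onto a suitable set of $\rho$
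coordinates of $W/ZW$ is injective on $N$. Moreover, $N$ is generated
over $\bar P$ in degrees at most $r\leq\rho+1$. So $N$ is the image of
a homogeneous matrix with $\rho$ rows and entries of degree at most
$\rho$. Taking homogeneous components of Hermann's generators, we get
\[
H_1(X;S)_n=0\qquad\text{for } n>\rho+1+(2\rho^2)^{2^\delta}.
\]
Such an $n$ exceeds $r+1$, so $E_n=0$ by Lemma~\ref{acyclic} and
\eqref{ses}.
\end{proof}

In dimension two the condition $\delta\leq 2$ is automatic, and we get
a bound which can be read from the colon ideals $L_n$.

\begin{corollary}\label{dimtwo}
Let $R$ be a two-dimensional Cohen-Macaulay local ring containing a
field. Let $I$ be an $\fm$-primary ideal minimally generated by
$x_1,x_2,y$, where $J=(x_1,x_2)$ is a reduction with reduction number
$r$. Then
\[
\rt(I)\leq e_1-e_0+\lambda(R/I)+2\leq 2+\sum_{n=2}^r\lambda(R/L_n).
\]
\end{corollary}

\begin{proof}
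The first inequality is Theorem~\ref{main}$(c)$. For the second we may
assume that $R$ has a coefficient field $k$. Then
$\rho=\rank_PS\leq\dim_kS/XS=\sum_{n=2}^r\lambda(R/L_n)$.
\end{proof}

\begin{discussion}
If $\delta\leq 1$ and $J$ is a reduction with reduction number $r$,
then $(a)$ gives $E_{r+1}\cong R/L_r$ and $E_n=0$ for $n>r+1$. Hence
$Q=(F)+Q\langle r\rangle$ for any $F\in Q_{r+1}$ with
$F(0,\ldots,0,1)=1$, and we recover all of \cite[Theorem~4.1]{mp}.
This direction of $(a)$ follows the argument of that paper.

The field is needed to split $R[t]\to W$. We do not know whether the
bounds in $(c)$ hold for rings which contain no field. Nor do we know
whether the restriction on the characteristic in Theorem~\ref{rossi}
is needed when $I/J$ is not cyclic. For $\delta\geq 3$, we claim that
only the doubly exponential shape of the bound is optimal.
\end{discussion}

\section{Some examples}\label{examples}

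Let $k$ be any field. Our first example shows that every conclusion of
\cite[Theorem~4.1]{mp} can fail without the hypothesis on
$\graded(I)$, already in a regular local ring of dimension two. Both
$s=2$ and $\rn_J(I)=2$ are as small as possible, since $\delta\leq 1$
if $s=1$ or $S=0$.

\begin{example}\label{regular}
Let $R=k[a,b]_{(a,b)}$ and $q\geq 3$. Let $I$ be generated by
\[
x_1=a^{3q-1},\qquad x_2=b^{3q-1},\qquad y=a^{2q}b^q-a^qb^{2q}.
\]
Then $\rn_J(I)=2$ and $\rt(I)=q$. A minimal generating set of $Q$ has
exactly one equation of degree $n$ for each $4\leq n\leq q$. For
$q=3$, it has two equations of top degree.
\end{example}

\begin{proof}
Put $u=a^{2q}b^q$ and $v=a^qb^{2q}$, so that $y=u-v$. From
$u^2=ax_1v$, $v^2=bx_2u$ and $uv=abx_1x_2$, we get
\[
y^2\equiv(ax_1+bx_2)u\pmod{JI},\qquad y^3=abx_1x_2(ax_1-bx_2-3y).
\]
Thus $I^3=JI^2$, and $S$ is generated over $R[X]$ by the class of
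$y^2$.

\smallskip
\noindent\underline{\sc Claim}: $(I:u)=(a^{q-1},b^{q-1})$. The
inclusion $\supseteq$ holds because $a^{q-1}u$ and $b^{q-1}v$ lie in
$J$. Conversely, if $cu-c'y\in J$, then $(c-c')u+c'v\in J$. Hence
\[
c-c'\in((J,v):u)=(a^{q-1},b^q),\qquad c'\in((J,u):v)=(a^q,b^{q-1}),
\]
which proves the claim.

\smallskip
Let $\Lambda=k[a,b]/(a^{q-1},b^{q-1})$ and $\ell=aX_1+bX_2$. By
\eqref{filtration} and the claim, the class of $u$ in $W_1=R/I$
generates a submodule of $W$ isomorphic to $\Lambda[X](-1)$. The class
of $y^2$ corresponds to $\ell$. Therefore
\[
S\cong\bigl(\Lambda[X]/(0:\ell)\bigr)(-2).
\]
Since $q\geq 3$, we have $\ell\neq 0$, and so $\rn_J(I)=2$.

The map $\ell:\Lambda_j[X]\to\Lambda_{j+1}[X]$ is injective for
$j\leq q-3$, because $\Lambda$ agrees with $k[a,b]$ up to degree
$q-2$. For $j=2q-4-i$, with $0\leq i\leq q-2$, it is given in the
monomial bases by an $i\times(i+1)$ bidiagonal matrix with diagonals
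$X_1$ and $X_2$. Its kernel is then the free $P$-module generated by
\[
\kappa_i=(ab)^{q-2-i}\sum_{h=0}^i(aX_1)^h(-bX_2)^{i-h}.
\]
So $(0:\ell)$ has $P$-basis $\kappa_0,\ldots,\kappa_{q-2}$. By
Lemma~\ref{acyclic}, $H_1(X;\rees(I))_n$ vanishes for $n=2$ and for
$n>q$. For $3\leq n\leq q$ it is one-dimensional, spanned by the class
corresponding to $\kappa_{n-2}$.

These modules inherit a second grading from $k[a,b]$, which we call
weight. Here $X_1,X_2$ have weight $3q-1$ and $Y$ has weight $3q$. The
class corresponding to $\kappa_i$ has weight
\[
(2q-4-i)+i(3q-1)+6q=8q-4+i(3q-2).
\]
Consecutive weights differ by $3q-2\neq 3q$, so $Y$ kills all these
classes. By \eqref{ses}, $\ker\sigma_n\cong k$ for $3\leq n\leq q$,
and $\ker\sigma_n=0$ otherwise. As $L_n=R$ for $n\geq 3$, we conclude
that $E_n\cong k$ for $4\leq n\leq q$ and that $\rt(I)=q$.

If $q=3$, then $E_3$ is an extension of $R/L_2$ by $k$, both generated
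in weight $27$. Thus $E_3$ is minimally generated by two elements.
\end{proof}

The next example shows that the bounds $\rho+1$ and $\rho+2$ in
Theorem~\ref{main} cannot be lowered.

\begin{example}\label{sharp}
Let $e\geq 2$ and $R=(k+z^ek[[z]])[[x_2,\ldots,x_s]]$. Put $x_1=z^e$
and $y=z^{e+1}$. Then $\rho=e-2$, $\rn_J(I)=\rho+1$ and
$\rt(I)=\rho+2$.
\end{example}

\begin{proof}
Adjoining the variables $x_2,\ldots,x_s$ changes neither $\rho$ nor
$\rn_J(I)$, so we compute them for $s=1$. For $n\geq 1$,
\[
I^n=z^{en}\bigl(k+kz+\cdots+kz^n+z^ek[[z]]\bigr).
\]
Hence $\rn_J(I)=e-1$, $\lambda(R/I)=e-1$, and
$\lambda(R/I^n)=en-(e-1)$ for large $n$. Thus $\rho=e-2$. For every
$s$ we have $\delta\leq 1$, so $\rt(I)=e$.
\end{proof}

The remaining examples come from one construction, which runs
Theorem~\ref{main}$(b)$ backwards.

\begin{lemma}\label{realize}
Let $U$ be a graded $P[Y]$-module with $U\cong P(-1)^c$ over
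$P=k[X_1,\ldots,X_s]$. Suppose that $U$ is killed by a form $g$ of
degree $r-1\geq 1$ with $g(0,\ldots,0,1)=1$. Let $N$ be a
$P[Y]$-submodule of $U$ generated in degree two. Then there are $R$,
$I$ and $J$ as in Theorem~\ref{main}$(c)$, with
\[
\dim R=s,\qquad\rn_J(I)=r,\qquad\rho=\binom{r}{2}+\rank_PN,
\]
such that, for each $n\geq r+2$, a minimal generating set of $Q$ has
exactly $\dim_k\Tor_1^{P[Y]}(N,k)_n$ equations of degree $n$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix of $Y$ on $U$, and let $B$ be a $c\times h$
matrix whose columns span $N_2$. Both have linear entries. Let
$O=k[[x_1,\ldots,x_s]]$ and $R_0=O[y]/(y^2g(x,y))$, with maximal
ideals $\fx$ and $\fn$. Make $M=O^h\oplus O^h\oplus O^c$ into an
$R_0$-module by
\[
y\cdot(u,v,w)=(0,\,u,\,B(x)v+A(x)w).
\]
This is possible because $y^2M$ lies in the last summand, which is
killed by $g(x,y)$. Let $R=R_0\ltimes M$ be the idealization, which is
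finite and free over $O$. Set $I=\fn R$ and $J=\fx R$.

The ring $\graded(\fn)=P[Y]/(Y^2g)$ is a hypersurface of degree $r+1$.
So $\fn$ is minimally generated by $x_1,\ldots,x_s,y$ and has
reduction number $r$ with respect to $\fx R_0$. The same then holds
for $I$ and $J$. By Theorem~\ref{main}$(a)$, $\rt(\fn)=r+1$. The Sally
module $S'$ of $\fn$ has rank $\binom{r+1}{2}-(r+1)+1=\binom{r}{2}$.

The modules $\rees(I)$, $W$, $S$ and $E_n$ split into a part coming
from $R_0$ and a part coming from $M$. For $n\geq 1$,
\begin{align*}
\fx^{n-1}\fn M&=\fx^nO^h\oplus\fx^{n-1}O^h\oplus\fx^nO^c,\\
\fn^nM&=\fx^nO^h\oplus\fx^{n-1}O^h\oplus
\Bigl(\fx^nO^c+\sum_{j=0}^{n-2}\fx^{n-2-j}A(x)^jB(x)O^h\Bigr).
\end{align*}
Choose $\iota$ compatible with the splitting, and given on the part
coming from $M$ by representing each class in $O/\fx^m$ by a
polynomial of degree less than $m$. This choice is $P$-linear, and it
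gives $S=S'\oplus N$ as $P[Y]$-modules.

Let $n\geq r+2$. Lemma~\ref{tor}, applied to $\fn$ and to $I$, gives
$E_n\cong\Tor_1^{P[Y]}(N,k)_n$. It remains to see that $\fm=I+M$ kills
$E_n$. The ideal $M$ does, because the part of $E_n$ coming from $R_0$
is zero. As for $I$, call its generators $z_i$ and the corresponding
variables $T_i$. If $F=\sum T_iF_i\in Q_n$, then
\[
z_jF=T_j\sum_iz_iF_i+\sum_i(z_jT_i-z_iT_j)F_i\in Q\langle n-1\rangle.
\qedhere
\]
\end{proof}

\begin{example}\label{any}
Let $r\geq 2$ and let $n_1,\ldots,n_m\geq r+2$, repetitions allowed.
There is an ideal $I$ as in Corollary~\ref{dimtwo}, with $\rn_J(I)=r$,
whose minimal equations of degree greater than $r+1$ have precisely
the degrees $n_1,\ldots,n_m$. If $r=2$ and $m=1$, it satisfies
$\rt(I)=\rho+1$.
\end{example}

\begin{proof}
Apply Lemma~\ref{realize} with $s=2$, $YU=0$ and $g=Y^{r-1}$. Let $N$
be the direct sum of the images of the $(n_i-2)\times(n_i-1)$
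bidiagonal matrices with diagonals $X_1$ and $X_2$. The $i$-th summand
has rank $n_i-2$ and a single relation over $P$, of degree $n_i$.
Since $YN=0$, we have $\Tor_1^{P[Y]}(N,k)_n=\Tor_1^P(N,k)_n$ for
$n\geq 4$.
\end{proof}

The range $\delta\leq 2$ for the bound $\rho+2$ cannot be enlarged.
The module used below was suggested by G.~Caviglia's examples of
three-generated ideals of large regularity \cite{caviglia}.

\begin{example}\label{three}
For each $m\geq 1$ there is an ideal as in Theorem~\ref{main}$(c)$
with $s=3$, $\rn_J(I)=4$, $\rho\leq 3m+6$ and $\rt(I)\geq 4m+2$. In
particular, $\rt(I)-\rho$ is unbounded when $\delta=3$.
\end{example}

\begin{proof}
Let $U=P(-1)^3$, with basis $w_0,w_1,w_2$, and set
\[
Yw_0=X_3w_0+X_2w_2,\qquad Yw_1=X_1w_0,\qquad Yw_2=X_1w_1.
\]
The characteristic polynomial $g=Y^2(Y-X_3)-X_1^2X_2$ is irreducible.
Since $U$ is torsion-free over $P$, every nonzero element of $U$ has
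annihilator $(g)$. The elements $u=(Y-X_3)w_2$ and $v=X_2w_0$ of $U_2$
satisfy $Y^4u=X_1^4v$. Let $N$ be the image of
\[
\psi:P[Y](-2)^{m+1}\to U^m,\qquad
(f_0,\ldots,f_m)\mapsto(f_{i-1}u-f_iv)_{i=1}^m.
\]
If $(f_i)\in\ker\psi$, then $f_{i-1}X_1^4-f_iY^4\in(g)$ for all $i$.
Now $g$ lies in $\mathfrak{p}=(X_2,Y-X_3)$, so
$f_0X_1^{4m}=f_mY^{4m}$ in $P[Y]/\mathfrak{p}=k[X_1,Y]$. Hence
$f_0\in\mathfrak{p}$ whenever the $f_i$ have degree less than $4m$. On
the other hand, $(Y^{4(m-i)}X_1^{4i})_i$ belongs to $\ker\psi$, and
$Y^{4m}\notin\mathfrak{p}$. So this vector is a minimal generator of
$\ker\psi$, and $\Tor_1^{P[Y]}(N,k)_{4m+2}\neq 0$. Now apply
Lemma~\ref{realize} to $N\subseteq U^m$, with $r=4$.
\end{proof}

\begin{example}\label{koh}
For each $m\geq 2$ there is an ideal as in Theorem~\ref{main}$(c)$
with $\rn_J(I)=2$, $\delta<\rho<22m$ and $\rt(I)\geq 2^{2^{m-1}}$.
\end{example}

\begin{proof}
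J.~Koh \cite{koh} constructed an ideal in $22m-1$ variables, generated
by quadrics and one linear form, with a minimal first syzygy of degree
at least $2^{2^{m-1}}$. Factoring out the linear form gives an ideal
$\mathfrak{a}\subset P$ generated by quadrics, with $s=22m-2$ and
$\Tor_1^P(\mathfrak{a},k)_n\neq 0$ for some
$n\geq 2^{2^{m-1}}\geq 4$. Let $N$ be the inverse image of
$\mathfrak{a}$ under $(X_1,\ldots,X_s):U=P(-1)^s\to P$. The kernel of
$N\to\mathfrak{a}$ is generated by the Koszul relations, in degree
two. Thus $N$ is generated in degree two, has rank $s$, and
$\Tor_1^P(N,k)_n\neq 0$. Let $Y$ act as zero on $U$ and apply
Lemma~\ref{realize} with $g=Y$. We get $\rho=s+1$ and $\rt(I)\geq n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ap} J.~\`Alvarez Montaner and F.~Planas-Vilanova,
\emph{Divisors of expected Jacobian type}, arXiv:2004.08652.

\bibitem{asch} M.~Aschenbrenner, \emph{Ideal membership in polynomial
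rings over the integers}, J. Amer. Math. Soc. \textbf{17} (2004),
407--441.

\bibitem{bh} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings},
Cambridge University Press, 1993.

\bibitem{caviglia} G.~Caviglia, \emph{Koszul algebras,
Castelnuovo-Mumford regularity, and generic initial ideals}, Ph.D.
thesis, University of Kansas, 2004.

\bibitem{eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view
toward algebraic geometry}, Springer, 1995.

\bibitem{gghv} L.~Ghezzi, S.~Goto, J.~Hong and W.V.~Vasconcelos,
\emph{Sally modules and reduction numbers of ideals},
arXiv:1505.04687.

\bibitem{glp} L.~Gruson, R.~Lazarsfeld and C.~Peskine, \emph{On a
theorem of Castelnuovo, and the equations defining space curves},
Invent. Math. \textbf{72} (1983), 491--506.

\bibitem{hm} S.~Huckaba and T.~Marley, \emph{Hilbert coefficients and
the depths of associated graded rings}, J. London Math. Soc.
\textbf{56} (1997), 64--76.

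\bibitem{koh} J.~Koh, \emph{Ideals generated by quadrics exhibiting
double exponential degrees}, J. Algebra \textbf{200} (1998), 225--245.

\bibitem{ls} K.-N.~Lin and Y.-H.~Shen, \emph{On the conjecture of
Vasconcelos for Artinian almost complete intersection monomial
ideals}, arXiv:1902.03068.

\bibitem{mpr} M.~Mandal and S.~Priya, \emph{Bounds on the Ratliff-Rush
index and the Castelnuovo-Mumford regularity}, arXiv:2404.01684.

\bibitem{ms} M.~Mandal and K.~Saloni, \emph{Bounds for the reduction
number of primary ideal in dimension three}, arXiv:2209.13319.

\bibitem{muinos} F.~Mui\~nos, \emph{The equations of Rees algebras of
ideals of almost-linear type}, Ph.D. thesis, Universitat Polit\`ecnica
de Catalunya, 2011, arXiv:1203.4450.

\bibitem{mp} F.~Mui\~nos and F.~Planas-Vilanova, \emph{The equations
of Rees algebras of equimultiple ideals of deviation one},
arXiv:1203.4448.

\bibitem{put} T.J.~Puthenpurakal, \emph{Ratliff-Rush filtration,
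regularity and depth of higher associated graded modules, I}, J. Pure
Appl. Algebra \textbf{208} (2007), 159--176.

\bibitem{ramirez} J.J.~Ramirez, \emph{The Rees algebra of a monomial
ideal}, arXiv:2612.15850.

\bibitem{rossi} M.E.~Rossi, \emph{A bound on the reduction number of a
primary ideal}, Proc. Amer. Math. Soc. \textbf{128} (2000),
1325--1332.

\bibitem{rtv} M.E.~Rossi, N.V.~Trung and G.~Valla,
\emph{Castelnuovo-Mumford regularity and extended degree}, Trans.
Amer. Math. Soc. \textbf{355} (2003), 1773--1786.

\bibitem{v1} W.V.~Vasconcelos, \emph{Hilbert functions, analytic
spread, and Koszul homology}, Contemp. Math. \textbf{159} (1994),
401--422.

\bibitem{v2} W.V.~Vasconcelos, \emph{The reduction number of an
algebra}, Compositio Math. \textbf{104} (1996), 189--197.

\bibitem{vp} M.~Vaz~Pinto, \emph{Hilbert functions and Sally modules},
J. Algebra \textbf{192} (1997), 504--523.

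\end{thebibliography}

\end{document}
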